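# The Nekrasov–Okounkov hook length formula: reciprocity, short proof and consequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Nekrasov–Okounkov formula. Residues attached to the corners of two partitions cancel in pairs. This relates the hook length series at $z$ and at $1/z$, and forces its logarithm to be linear in $z$. The cancellation is a case of Nekrasov's theorem on $qq$-characters, and is obtained here from one telescoping product. We also prove Han's extension and refinement of the formula. The Macdonald identity used in his proof becomes a corollary.

## 1. Introduction

Nekrasov and Okounkov [NO06, (6.12)] expressed every complex power of the Euler Product as a sum over partitions, weighted by hook lengths. Their proof, like its generalization in [CO12], builds a vertex operator, identifies its diagonal entries with hook products and computes its trace. Westbury [We06] and Han [Ha10] derived the formula from the Macdonald identities [Ma72]. Other proofs use the topological vertex [INRS12] or Macdonald polynomials [RW18]. The present paper does three things.

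(1) We prove a reciprocity law for hook lengths, using a telescoping product and partial fractions.

(2) We deduce the Nekrasov–Okounkov formula by looking at degrees. The whole proof is contained in Sections 2 and 3. It needs no symmetric functions, operators, determinants or $t$-cores, and the only identity quoted is Euler's generating function for partitions.

(3) We recover the extension and the refinement given in [Ha10], and hence the Macdonald identity for $\eta^{t^2-1}$ with $t$ odd.

Let $\mathcal P$ be the set of all partitions. For $\lambda\in\mathcal P$, let $|\lambda|$ be its number of boxes, $\mathcal H(\lambda)$ the multi-set of its hook lengths, and $\mathcal H_t(\lambda)$ the multi-set of those divisible by $t$. We call $\lambda$ a *$t$-core* when $\mathcal H_t(\lambda)$ is empty. All series are formal in $x$. Put
$$
w_\lambda(z)=\prod_{h\in\mathcal H(\lambda)}\Bigl(1-\frac z{h^2}\Bigr).
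$$

**Theorem 1.1 [reciprocity].** *For every $n\ge0$ we have*
$$
\sum_{|\lambda|+|\mu|=n}\bigl(|\lambda|+z|\mu|\bigr)\,w_\lambda(z)\,w_\mu(1/z)=0. \tag{1.1}
$$

**Theorem 1.2 [Nekrasov–Okounkov].** *For every complex number $z$ we have*
$$
\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\Bigl(1-\frac z{h^2}\Bigr)=\prod_{k\ge1}(1-x^k)^{z-1}. \tag{1.2}
$$

The next two results are Theorems 1.3 and 1.1 of [Ha10]. They are proved in Sections 4 and 5, and play no part in the proof of (1.2).

**Theorem 1.3 [Han].** *For every positive integer $t$ and all complex numbers $y,z$ we have*
$$
\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{h\in\mathcal H_t(\lambda)}\Bigl(y-\frac{tyz}{h^2}\Bigr)
=\prod_{k\ge1}\frac{(1-x^{tk})^t}{(1-(yx^t)^k)^{t-z}\,(1-x^k)}. \tag{1.3}
$$

For odd $t=2t'+1$, a *$V$-coding* is an integer vector $(v_0,\dots,v_{t-1})$ with sum $0$ and $v_i\equiv i \pmod t$. Put $c_t=(-1)^{t'}/(1!\,2!\cdots(t-1)!)$.

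**Theorem 1.4 [Han].** *For odd $t$ there is a bijection from $t$-cores to $V$-codings under which*
$$
|\lambda|=\frac1{2t}\sum_i v_i^2-\frac{t^2-1}{24},
\qquad
w_\lambda(t^2)=c_t\prod_{i<j}(v_i-v_j). \tag{1.4}
$$

The closest earlier work is Nekrasov's theory of $qq$-characters [Ne16]. The rational function (2.3) below, and the fact that its weighted sum has no poles, come from that theory. This very case is displayed in [GN24a, §3]. Grekov and Nekrasov [GN24b, §1] explain that identities result from expanding such sums at infinity, and they credit [Ne16] with a proof of a more general form of (1.2). The strategy is therefore Nekrasov's, and we claim no priority for it. Nor have we determined whether the degree argument of Section 3 already occurs in his work.

Nekrasov's general theorem on the absence of poles rests on a compactness theorem for moduli spaces of instantons [Ne17]; see also [AKL26]. Our contribution is a complete elementary proof of (1.2) in which that input is replaced by the single antisymmetric formula (2.6). Comparing residues before and after the addition of a box is a familiar device [KMZ13, BGG17]. Lemma 2.1 is a form of the corner calculation behind Kerov's transition measure [Ke93] and Bandlow's proof of the classical hook formula [Ba08].

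## 2. Corners of a pair of partitions

We use the standard encoding of the boundary of a diagram, with $0$ for a vertical edge and $1$ for a horizontal edge. Precisely, the *word* $(b_i)_{i\in\mathbb Z}$ of $\lambda$ has its $0$'s at the positions $\lambda_k-k$ for $k\ge1$, where $\lambda_k=0$ for large $k$. It has $1$'s elsewhere. Every hook ends on one horizontal and one vertical edge. In this way the boxes of $\lambda$ correspond to the *inversions*, namely the pairs $i<j$ with $b_i=1$ and $b_j=0$, and the hook length is $j-i$.

Put
$$
\delta_\lambda(c)=b_c-b_{c-1},\qquad\text{so that}\qquad \sum_{c}\delta_\lambda(c)=1.
$$
A box can be added to $\lambda$ on the diagonal $c$ exactly when $\delta_\lambda(c)=1$, and removed from it exactly when $\delta_\lambda(c)=-1$. Adding the box changes $b_{c-1}b_c$ from $01$ to $10$. Hence it
$$
\text{adds }\ 1,\,-2,\,1\ \text{ to }\ \delta_\lambda(c-1),\ \delta_\lambda(c),\ \delta_\lambda(c+1),\ \text{ respectively.} \tag{2.1}
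$$

**Lemma 2.1.** *Let $\lambda^+$ be obtained from $\lambda$ by adding a box on the diagonal $c$. If $z$ is not the square of an integer, then*
$$
\frac{w_{\lambda^+}(z)}{w_\lambda(z)}=(1-z)\prod_{e\ne c}\Bigl(1-\frac z{(e-c)^2}\Bigr)^{\delta_\lambda(e)}. \tag{2.2}
$$

*Proof.* Write $f(h)=1-z/h^2$. The exchange creates the inversion $(c-1,c)$. It lengthens by one each inversion $(c,j)$ and each inversion $(i,c-1)$, and affects no others. So the ratio equals
$$
f(1)\prod_{j>c}\Bigl(\frac{f(j+1-c)}{f(j-c)}\Bigr)^{1-b_j}\prod_{i<c-1}\Bigl(\frac{f(c-i)}{f(c-1-i)}\Bigr)^{b_i}.
$$
Recall that $b_{c-1}=0$ and $b_c=1$. For $e>c$, the first product contains $f(e-c)$ with exponent $(1-b_{e-1})-(1-b_e)$. For $e<c$, the second contains $f(c-e)$ with exponent $b_e-b_{e-1}$. Both exponents equal $\delta_\lambda(e)$. ∎

Fix nonzero real numbers $u,v$ with $u/v$ irrational. To a pair of partitions we attach a weight and a rational function of $s$:
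$$
W(\lambda,\mu)=w_\lambda\Bigl(\frac{v^2}{u^2}\Bigr)\,w_\mu\Bigl(\frac{u^2}{v^2}\Bigr),
\qquad
R_{\lambda,\mu}(s)=\prod_{c,d\in\mathbb Z}(s-uc-vd)^{\delta_\lambda(c)\,\delta_\mu(d)}. \tag{2.3}
$$
Both are unchanged when $(\lambda,u)$ and $(\mu,v)$ are interchanged. The points $uc+vd$ are distinct, so all zeros and poles of $R_{\lambda,\mu}$ are simple. By (2.1), adding a box to $\lambda$ on the diagonal $c$ gives
$$
R_{\lambda^+,\mu}(s)=R_{\lambda,\mu}(s)\prod_{e}\Bigl(1-\frac{u^2}{(s-uc-ve)^2}\Bigr)^{\delta_\mu(e)}. \tag{2.4}
$$

*Proof of Theorem 1.1.* We read (2.4) first at infinity and then at a pole.

Since $\sum_e\delta_\mu(e)=1$, the product in (2.4) is $1-u^2/s^2+O(s^{-3})$ at infinity. Likewise, a box added to $\mu$ contributes a factor $1-v^2/s^2+O(s^{-3})$. Starting from $R_{\emptyset,\emptyset}=s$, we get
$$
R_{\lambda,\mu}(s)=s-\frac{u^2|\lambda|+v^2|\mu|}{s}+O(s^{-2}). \tag{2.5}
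$$
By partial fractions, the residues of $R_{\lambda,\mu}$ add up to $-(u^2|\lambda|+v^2|\mu|)$.

Next suppose that $\delta_\lambda(c)=\delta_\mu(d)=1$. Let $\lambda^+$ and $\mu^+$ be obtained by adding the corresponding boxes, and put $s_0=uc+vd$. This point is a simple zero of $R_{\lambda,\mu}$. In (2.4) the factor $e=d$ is $1-u^2/(s-s_0)^2$. By Lemma 2.1 applied to $\mu$, the product of the other factors takes at $s_0$ the value
$$
\prod_{e\ne d}\Bigl(1-\frac{u^2/v^2}{(e-d)^2}\Bigr)^{\delta_\mu(e)}
=\frac{v^2}{v^2-u^2}\cdot\frac{W(\lambda^+,\mu^+)}{W(\lambda^+,\mu)}.
$$
Therefore
$$
W(\lambda^+,\mu)\,\operatorname*{Res}_{s=s_0}R_{\lambda^+,\mu}
=\frac{u^2v^2}{u^2-v^2}\;R'_{\lambda,\mu}(s_0)\;W(\lambda^+,\mu^+). \tag{2.6}
$$
Interchanging $(\lambda,c,u)$ and $(\mu,d,v)$ changes the sign of the right-hand side. So
$$
W(\lambda^+,\mu)\operatorname*{Res}_{s=s_0}R_{\lambda^+,\mu}
+W(\lambda,\mu^+)\operatorname*{Res}_{s=s_0}R_{\lambda,\mu^+}=0. \tag{2.7}
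$$

Now sum the weighted residues over all pairs of partitions of total size $n$ and over all their poles. By (2.3), a pole is a choice of a removable box in one partition and an addable box in the other. Removing the removable box shows that each term of the sum occurs in exactly one relation (2.7), with $|\lambda|+|\mu|=n-1$. The sum is thus zero, and (2.5) gives
$$
\sum_{|\lambda|+|\mu|=n}\bigl(u^2|\lambda|+v^2|\mu|\bigr)\,W(\lambda,\mu)=0.
$$
This is (1.1) at $z=v^2/u^2$. The left-hand side of (1.1) is a Laurent polynomial with infinitely many zeros, so it vanishes identically. ∎

*Example 2.1.* Take $\lambda=(1)$, $\mu=\emptyset$, $c=1$ and $d=0$, so that $s_0=u$. The two functions in (2.7) are
$$
R_{(2),\emptyset}=\frac{(s+u)(s-2u)}{s-u},\qquad
R_{(1),(1)}=\frac{s\,((s-u)^2-v^2)((s+u)^2-v^2)}{(s^2-u^2)(s^2-v^2)}.
$$
Their weighted residues at $u$ are $-K$ and $K$, where $K=(u^2-v^2)(4u^2-v^2)/(2u^2)$.

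## 3. The powers of the Euler Product

*Proof of Theorem 1.2.* Let $F(z)=\sum_\lambda x^{|\lambda|}w_\lambda(z)$. This series in $x$ has constant term $1$, and its coefficients are polynomials in $z$. So we can write
$$
\log F(z)=\sum_{n\ge1}g_n(z)\,x^n
$$
with *polynomials* $g_n$. Theorem 1.1 states that
$$
\frac{\partial F(z)}{\partial x}\,F(1/z)+z\,F(z)\,\frac{\partial F(1/z)}{\partial x}=0.
$$
Dividing by $F(z)F(1/z)$ and comparing coefficients, we obtain
$$
g_n(z)=-z\,g_n(1/z). \tag{3.1}
$$
No power of $z$ higher than the first occurs on the right. Hence $g_n$ has degree at most one, and (3.1) then gives $g_n(z)=(1-z)\,g_n(0)$. Thus $F(z)=F(0)^{1-z}$. Finally,
$$
F(0)=\sum_{\lambda\in\mathcal P} x^{|\lambda|}=\prod_{k\ge1}(1-x^k)^{-1}.\qquad ∎
$$

## 4. The extension to hooks divisible by $t$

The passage from (1.2) to (1.3) is the one in [Ha10]. It uses the classical decomposition into core and quotient [JK81, §2.7], whose proof we recall.

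A binary word with only $0$'s far to the left and only $1$'s far to the right is a translate of the word of a unique partition. It is equal to that word exactly when
$$
\#\{i<0: b_i=1\}=\#\{i\ge0: b_i=0\}. \tag{4.1}
$$
Exchanging a $0$ with a $1$ preserves (4.1). If the $0$ moves $t$ places to the right, the size grows by $t$, because the $0$'s sit at the positions $\lambda_k-k$.

Split a word into the $t$ subwords $(b_{ti+k})_i$, where $0\le k<t$. The hook lengths divisible by $t$ come from the inversions inside the subwords. So $\mu$ is a $t$-core exactly when each of its subwords has the form $\cdots0011\cdots$, that is, is a translate of the word of $\emptyset$.

Given a $t$-core $\mu$ and partitions $\lambda^0,\dots,\lambda^{t-1}$, replace the $k$-th subword of $\mu$ by the same translate of the word of $\lambda^k$. This takes $|\lambda^k|$ exchanges, each moving a $0$ by $t$ places to the right. The result is the word of a partition $\lambda$ with
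$$
|\lambda|=|\mu|+t\sum_k|\lambda^k|,\qquad
\mathcal H_t(\lambda)=\biguplus_k\,\{th: h\in\mathcal H(\lambda^k)\}.
$$
Every $\lambda$ arises exactly once: its subwords determine the $\lambda^k$, and sorting them gives back $\mu$.

*Proof of Theorem 1.3.* Let $C_t(x)$ be the generating function for $t$-cores. For any function $\rho$, the bijection above gives
$$
\sum_{\lambda\in\mathcal P} x^{|\lambda|}\prod_{h\in\mathcal H_t(\lambda)}\rho(h)
=C_t(x)\Bigl(\sum_{\nu\in\mathcal P} x^{t|\nu|}\prod_{h\in\mathcal H(\nu)}\rho(th)\Bigr)^t. \tag{4.2}
$$
The choice $\rho=1$ shows that $C_t(x)=\prod_{k\ge1}(1-x^{tk})^t/(1-x^k)$. For $\rho(h)=y-tyz/h^2$, Theorem 1.2 evaluates the sum in parentheses:
$$
\sum_\nu (yx^t)^{|\nu|}\,w_\nu(z/t)=\prod_{k\ge1}\bigl(1-(yx^t)^k\bigr)^{z/t-1}.
$$
Substituting both expressions into (4.2) yields (1.3). ∎

## 5. The refinement and the Macdonald identity

Let $t=2t'+1$. The induction below is a shortened form of the one in [Ha10], with rows in place of columns. The coding goes back to [GKS90].

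*Proof of Theorem 1.4.* In the word of a $t$-core, or in any translate of it, let $p_k$ be the position of the first $1$ in the residue class $k$ modulo $t$. The vector $p=(p_0,\dots,p_{t-1})$ determines the word, and every integer vector with $p_k\equiv k\pmod t$ occurs. Condition (4.1) reads $\sum_k(p_k-k)=0$. So, when it holds, the numbers $p_k-t'$, arranged by residue, form a $V$-coding. This is the required bijection.

Put
$$
\Delta(p)=\prod_{i<j}(p_i-p_j),\qquad Q(p)=\frac1{2t^2}\sum_{i<j}(p_i-p_j)^2 .
$$
Translating the word by one place adds $1$ to all entries of $p$ and permutes them by a $t$-cycle, which is an even permutation. Hence $\Delta$ and $Q$ depend only on the core. On its $V$-coding, $Q$ equals $\frac1{2t}\sum v_i^2$. We must therefore show that
$$
|\lambda|=Q(p)-\frac{t^2-1}{24},\qquad w_\lambda(t^2)=c_t\,\Delta(p).
$$
Both hold for $\lambda=\emptyset$, where $p=(0,1,\dots,t-1)$.

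Let $\lambda\neq\emptyset$, and let $p_m$ be the largest entry of $p$. The last $0$ of the word is at $p_m-t$. Changing it to $1$ deletes the first row of $\lambda$ and preserves all other hook lengths. It replaces $p$ by the vector $\bar p$ in which $p_m$ is lowered by $t$.

For $k\ne m$, put $D_k=p_m-t-p_k>-t$, and let $r_k\in\{1,\dots,t-1\}$ be its residue modulo $t$. The $r_k$ take each of these values once. The hook lengths of the first row are the numbers $r_k,\,r_k+t,\dots,D_k$ for $k\ne m$, the list being empty when $D_k=r_k-t$. Their number is
$$
\sum_{k\ne m}\frac{D_k+t-r_k}{t}=\sum_{k\ne m}\frac{(D_k+t)^2-D_k^2}{2t^2}=Q(p)-Q(\bar p).
$$
The product of $(h-t)(h+t)/h^2$ over them telescopes to
$$
\prod_{k\ne m}\frac{D_k+t}{D_k}\cdot\frac{r_k-t}{r_k}=(-1)^{t-1}\frac{\Delta(p)}{\Delta(\bar p)}=\frac{\Delta(p)}{\Delta(\bar p)}.
$$
Both identities follow by induction on the number of rows. ∎

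**Corollary 5.1 [Macdonald].** *Let $t$ be odd and let $\eta(x)=x^{1/24}\prod_{k\ge1}(1-x^k)$. Then*
$$
\eta(x)^{t^2-1}=c_t\sum_{v}\ \prod_{i<j}(v_i-v_j)\;x^{(v_0^2+\cdots+v_{t-1}^2)/(2t)},
$$
*the sum being over all $V$-codings.*

*Proof.* If $\lambda$ is not a $t$-core, one of its subwords contains the factor $10$. Then $t$ is a hook length of $\lambda$, and $w_\lambda(t^2)=0$. Put $z=t^2$ in (1.2) and apply (1.4) to the remaining terms. ∎
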